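\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pd}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\rfw}{\textsc{Rfw}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{argmin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Riemannian Frank-Wolfe Methods:\\ Hardness of the Linear Oracle and How to Avoid It}
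\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Riemannian Frank-Wolfe methods replace projection by a ``linear'' oracle, on the premise that the oracle is cheaper. We show that curvature can reverse this comparison. On powers of a flat Hadamard manifold, one projection solves the oracle to any accuracy. On powers of every other Hadamard manifold, exponentially many projections are needed to approximate it within any factor, even for sets of arbitrarily small diameter. We then turn to the main example in the literature, intervals of positive definite matrices, where the oracle was believed to have a closed form. We prove that it is strongly NP-hard, already for intervals of bounded condition number. Finally, we give two ways around these obstacles. For intervals, a relaxation of the oracle does have a closed form, and it yields a feasible method with a dimension-free $O(1/k)$ rate. For arbitrary convex sets, an oracle based on Busemann functions is a convex problem and yields the rate $O(1/k)$ for strongly convex objectives.
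\end{abstract}

\section{Introduction}
Consider the problem
\begin{equation}\label{eq:main}
 \min_{x\in\Xc}\ \phi(x),
\end{equation}
in which $\Xc$ is a compact, geodesically convex (\emph{g-convex}) subset of a Hadamard manifold $\Mc$ and $\phi$ is smooth. Weber and Sra~\cite{WS} extended the Frank-Wolfe method~\cite{FW,Jaggi} to this setting. At a feasible point $x$ with gradient $g$, their algorithm \rfw{} calls the \emph{Riemannian linear oracle}
\begin{equation}\label{eq:lo}
 \min_{z\in\Xc}\ \ip{g}{\Exp_x^{-1}(z)}
\end{equation}
and moves along the geodesic towards the answer. For g-convex $\phi$, the error after $k$ calls is $O(1/k)$.

The value of this guarantee depends on the cost of~\eqref{eq:lo}, which Weber and Sra single out as the central difficulty. In Euclidean space the situation is clear. Linear minimization is polynomially equivalent to separation~\cite{GLS}, one projection solves it to any accuracy~\cite{Woodstock}, and it is often much cheaper than a projection~\cite{CP}. On a manifold, \eqref{eq:lo} is nonconvex. The principal evidence that it can still be tractable is a closed form, stated in~\cite[Theorem 4.1]{WS}, for intervals
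\begin{equation}\label{eq:interval}
 [L,U]:=\{Z\mid L\preceq Z\preceq U\}
\end{equation}
in the manifold $\pd_d$ of Hermitian positive definite (HPD) matrices. That formula is incorrect (Section~\ref{sec:counter}). We therefore ask whether the oracle is tractable, in general or on intervals, and whether Frank-Wolfe methods need it at all.

\medskip
\noindent\textbf{Summary of results}.
\begin{enumerate}
\item \emph{Linear minimization reduces to projection only in flat space.} If $\Nc$ is any non-flat Hadamard manifold, then approximating~\eqref{eq:lo} on $\Nc^{2n+1}$ within any prescribed factor takes $\Omega(2^n)$ exact projections (Theorem~\ref{thm:dichotomy}). The bound is unconditional and covers randomized algorithms. For explicitly given subsets of $\pd_d$, approximation within an exponential factor is NP-hard (Theorem~\ref{thm:inapprox}). Both results hold for sets of arbitrarily small diameter.
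\item \emph{The oracle is strongly NP-hard on intervals}, even if $x=L=I$ and $U\preceq CI$ for an absolute constant $C$ (Theorem~\ref{thm:hard}). Unless $\mathrm P=\mathrm{NP}$, no efficiently computable formula can replace the one in~\cite{WS}.
\item \emph{A closed-form method for intervals exists nevertheless.} We relax~\eqref{eq:lo} to a linear problem over an interval in the tangent space. Its solution can be infeasible, but the geodesic towards it stays feasible for an explicit time (Theorem~\ref{thm:relax}). The resulting method has the same leading error term as \rfw{} with an exact oracle (Theorem~\ref{thm:rate}).
\item \emph{A convex oracle suffices for general sets.} Minimizing a Busemann function in place of~\eqref{eq:lo} gives the rate $O(1/k)$ for strongly g-convex objectives and $O(k^{-1/3})$ for g-convex ones (Theorem~\ref{thm:busemann}).
\end{enumerate}
Together, the second and third results exhibit problems that can be solved in polynomial time to any inverse polynomial accuracy, although the first step of \rfw{} on them is NP-hard.

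\medskip
\noindent\textbf{Related work}. The oracle~\eqref{eq:lo} underlies stochastic~\cite{WS2}, online~\cite{HWA} and comparison-based~\cite{RRM} versions of \rfw, as well as its analysis on strongly convex sets~\cite{Scieur}. These works count oracle calls, and the formula for intervals continues to be cited as the motivating example~\cite{RRM}. It is known that the objective of~\eqref{eq:lo} is not affine on curved manifolds~\cite{KLLN}, but we know of no earlier hardness result for it. Optimization over Grassmann and Stiefel manifolds is NP-hard~\cite{LLY,Shu}, but those feasible sets are not g-convex. In contrast, Hu and Simchi-Levi~\cite{HSL} recently gave a polynomial ellipsoid method for g-convex minimization on locally symmetric manifolds, including $\pd_d$. Busemann functions have served as substitutes for linear functions in duality theory~\cite{BCM,Hirai}, in horospherically convex optimization~\cite{CK}, and in difference-of-convex programming~\cite{Ferreira}. Section~\ref{sec:busemann} borrows this idea. Our convergence proofs use the standard Frank-Wolfe recursion~\cite{Jaggi,WS}.

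\section{Background}
A \emph{Hadamard manifold} is a complete, simply connected Riemannian manifold of nonpositive sectional curvature. It is \emph{flat} if its curvature vanishes, that is, if it is Euclidean. We use the following facts~\cite[Chapters II.1--II.2]{BH}. The distance is jointly g-convex, each map $\Exp_x^{-1}$ is $1$-Lipschitz, and each point has a unique projection onto a nonempty closed g-convex set. Moreover, if one angle of a geodesic triangle equals its Euclidean comparison angle, then the triangle spans a flat triangle~\cite[Proposition II.2.9]{BH}.

\subsection{Smoothness, convexity and the gap}
We call $\phi$ \emph{$\Lambda$-smooth} on $\Xc$ if the upper bound in
\[
 \tfrac\mu2\dist(x,y)^2\le\phi(y)-\phi(x)-\ip{\grad\phi(x)}{\Exp_x^{-1}(y)}\le\tfrac\Lambda2\dist(x,y)^2
\]
holds for all $x,y\in\Xc$, and \emph{$\mu$-strongly g-convex} if the lower bound does. The case $\mu=0$ is g-convexity. We write $\phi^*$ for the value of~\eqref{eq:main}. For $x\in\Xc$, the \emph{Frank-Wolfe gap} is
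\[
 \Gc(x,g):=\max_{z\in\Xc}\ -\ip{g}{\Exp_x^{-1}(z)}\ \ge 0 .
\]
If $\phi$ is g-convex, then $\Gc(x,\grad\phi(x))\ge\phi(x)-\phi^*$. For $\rho\ge1$, a point $z\in\Xc$ is a \emph{$\rho$-approximate solution} of~\eqref{eq:lo} if $-\ip{g}{\Exp_x^{-1}(z)}\ge\Gc(x,g)/\rho$.

\subsection{HPD matrices}
We give $\pd_d$ the metric $\ip{A}{B}_X=\tr(X^{-1}AX^{-1}B)$, whose curvature lies in $[-\frac12,0]$. For Hermitian $Y$, the tangent vector $X^{1/2}YX^{1/2}$ at $X$ has length $\|Y\|_F$, and $\Exp_X$ maps it to $X^{1/2}e^YX^{1/2}$. With $S=X^{-1/2}gX^{-1/2}$, the objective of~\eqref{eq:lo} is thus
\[
 \tr\bigl(S\log(X^{-1/2}ZX^{-1/2})\bigr).
\]
For matrices, $\|\cdot\|$ is the operator norm. All our results also hold, with the same proofs, for real symmetric matrices.

\subsection{Exact cover}
Both NP-hardness proofs start from \textsc{Exact Cover}: given triples in a finite ground set, decide whether some of them partition it. This problem is NP-complete even when each element lies in at least one and at most three triples~\cite[Problem SP2]{GJ}. We always make this assumption.

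\section{Hardness of the Riemannian linear oracle}
We first compare the oracle with projection. An algorithm is given a point $x\in\Xc$, a tangent vector $g$, a bound $D$ on the diameter of $\Xc$, and even the value $\Gc(x,g)>0$. It accesses $\Xc$ through exact projections. All other computation is free.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $\Nc$ be a Hadamard manifold, let $\Mc=\Nc^{2n+1}$, and fix $\rho>1$ and $D>0$.
\begin{enumerate}
\item[(i)] If $\Nc$ is flat, one projection gives a $\rho$-approximate solution of~\eqref{eq:lo}.
\item[(ii)] Otherwise, any randomized algorithm that finds a $\rho$-approximate solution with probability at least $1/2$ on every instance makes at least $2^{n-1}-1$ projections in the worst case.
\end{enumerate}
\end{theorem}

The reason for (ii) is that curvature lets the objective of~\eqref{eq:lo} enforce a complementarity condition $ab=0$ through a g-convex constraint.

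\subsection{Complementarity from curvature}
Let $\Nc$ be non-flat. Fix $o\in\Nc$ and orthonormal $u,v\in T_o\Nc$ that span a plane of negative curvature. Put $\gamma(a)=\Exp_o(au)$, and for $a,b\in[0,1]$ define
\[
 \omega(a,b):=b-\max\bigl\{\ip{v}{\Exp_o^{-1}(z)}\ \big|\ \dist(z,\gamma(a))\le b\bigr\}.
\]

\begin{lemma}\label{lem:defect}
We have $\omega\ge0$, and $\omega(a,b)=0$ if $ab=0$. For each $\tau\in(0,1]$, the number $\omega_\tau:=\inf_{a,b\in[\tau,1]}\omega(a,b)$ is positive. If $\Nc$ is the hyperbolic plane of curvature $-1$, then $\omega(a,b)\ge a^2b/30$.
\end{lemma}
\begin{proof}
Let $\dist(z,\gamma(a))\le b$ and $w=\Exp_o^{-1}(z)$. Then
\begin{equation}\label{eq:chain}
 y:=\ip vw=\ip{v}{w-au}\le\|w-au\|\le\dist(z,\gamma(a))\le b,
\end{equation}
so $\omega\ge0$. Equality holds for $z=\gamma(a)$ if $b=0$, and for $z=\Exp_o(bv)$ if $a=0$.

Suppose that $\omega_\tau=0$. By compactness, equality holds throughout~\eqref{eq:chain} for some $z$ and some $a,b\ge\tau$. Then $w=au+bv$, and the angle at $o$ of the triangle $(o,\gamma(a),z)$ equals its comparison angle. This triangle is nondegenerate and flat, so the plane spanned by $u,v$ has curvature zero, a contradiction.

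In the hyperbolic plane, let $\ell=\|w\|$, let $\vartheta$ be the angle between $w$ and $u$, and put $\lambda=(1-\cos\vartheta)/2$. The two laws of cosines read
\begin{align*}
 \cosh\dist(z,\gamma(a))&=(1-\lambda)\cosh(\ell-a)+\lambda\cosh(\ell+a),\\
 \|w-au\|^2&=(1-\lambda)(\ell-a)^2+\lambda(\ell+a)^2 .
\end{align*}
The function $s\mapsto\cosh\sqrt s$ has second derivative at least $1/12$ on $[0,\infty)$. Hence
\[
 \cosh b\ge\cosh\|w-au\|+\tfrac1{24}\lambda(1-\lambda)(4\ell a)^2\ge\cosh y+\tfrac16a^2y^2 .
\]
If $y\ge b/2$, this gives $(b-y)\sinh b\ge a^2b^2/24$. Since $\sinh b\le5b/4$, we get $b-y\ge a^2b/30$. If $y<b/2$, the same bound is immediate.
\end{proof}

We identify $\R$ with the geodesic $\gamma$, so that $\Nc^n\times\R^{n+1}$ is a totally geodesic submanifold of $\Nc^{2n+1}$. For $0<r\le1$, let $T_r=\{(a,t)\in\R^n\times\R\mid 0\le a_i\le t\le r\text{ for all }i\}$. To a closed convex set $C\subseteq T_r$ containing $0$ we associate
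\begin{equation}\label{eq:lift}
 \Xc(C):=\bigl\{(z,a,t)\in\Nc^n\times C\ \big|\ \dist(z_i,\gamma(a_i))\le t-a_i\ \text{for all }i\bigr\}.
\end{equation}
This set is compact, and it is g-convex by joint convexity of the distance. It contains $x=(o,\dots,o,0,0)$ and lies within distance $r\sqrt{2n+1}$ of $x$. Given $\varepsilon>0$, choose $g$ such that
\[
 -\ip{g}{\Exp_x^{-1}(z,a,t)}=\varepsilon t-\sum\nolimits_i\bigl(t-a_i-\ip{v}{\Exp_o^{-1}(z_i)}\bigr).
\]
Maximizing over $z$ shows that the gap on $\Xc(C)$ is
\begin{equation}\label{eq:gap}
 \Gc(x,g)=\max_{(a,t)\in C}\ \Bigl[\varepsilon t-\sum\nolimits_i\omega(a_i,t-a_i)\Bigr].
\end{equation}

\subsection{Linear minimization vs.\ projection}
\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Part (i) is the known Euclidean argument~\cite{Woodstock}. The projection of $x-\lambda g$ minimizes $\ip{g}{z-x}+\|z-x\|^2/(2\lambda)$ over $\Xc$. It therefore solves~\eqref{eq:lo} with additive error at most $D^2/(2\lambda)$, and we take $\lambda$ large.

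For (ii), choose $r\le1$ with $2r\sqrt{2n+1}\le D$, and set
\[
 t_0=\frac r{4\rho},\qquad\tau=\frac{t_0}{4n},\qquad\varepsilon=\frac{\omega_\tau}r .
\]
For $\sigma\in\{0,1\}^n$, the function $\|a-t\sigma\|_1$ is linear on $T_r$. We call
\[
 \|a-t\sigma\|_1\ge(t-t_0)/4
\]
\emph{constraint $\sigma$}. Let $C_*\subseteq T_r$ be defined by all $2^n$ constraints, and $C_\sigma$ by all except constraint $\sigma$. For $\sigma\ne\sigma'$ we have $\|a-t\sigma\|_1+\|a-t\sigma'\|_1\ge t>(t-t_0)/2$. So at each point of $T_r$, at most one constraint is tight or violated.

Since $(r\sigma,r)\in C_\sigma$, the gap on $\Xc(C_\sigma)$ is exactly $\varepsilon r$. On $\Xc(C_*)$ it is at most $2\varepsilon t_0=\varepsilon r/(2\rho)$. Indeed, let $(a,t)\in C_*$ with $t\ge2t_0$. The constraint of the nearest $\sigma$ gives $\sum_i\min\{a_i,t-a_i\}\ge t_0/4$. Thus $a_i,t-a_i\ge\tau$ for some $i$, and the bracket in~\eqref{eq:gap} is at most $\varepsilon r-\omega_\tau=0$. It follows that a $\rho$-approximate solution for $\Xc(C_\sigma)$ must violate constraint $\sigma$. In particular, each output is correct for at most one $\sigma$.

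Let $p$ be the projection of a point $p'$ onto $\Xc(C_*)$. If constraint $\sigma$ is strict at $p$, then $\Xc(C_\sigma)$ and $\Xc(C_*)$ agree near $p$. Then $p$ is a local, hence global, minimizer of $\dist(p',\cdot)^2$ on $\Xc(C_\sigma)$. So each query distinguishes $\Xc(C_*)$ from at most one $\Xc(C_\sigma)$.

Now consider an algorithm that makes at most $Q$ queries, and fix its random bits. The data $x,g,D,\varepsilon r$ do not depend on $\sigma$. Answer its queries according to $\Xc(C_*)$. For all but $Q$ values of $\sigma$, this is also its run on $\Xc(C_\sigma)$, and the output is correct for at most one of them. For uniformly random $\sigma$, the probability of success is therefore at most $(Q+1)/2^n$.
\end{proof}

\subsection{Explicitly given sets}
The real matrices in $\pd_2$ with determinant one form a hyperbolic plane, which has curvature $-1$ once distances are divided by $\sqrt2$. Take $o=I$, $u=\diag(1,-1)$ and $v=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. Then $\ip{v}{\Exp_o^{-1}(Z)}=(\log Z)_{12}$, and $\dist(Z,\gamma(a))\le b$ means $Z\preceq\diag(e^{b+a},e^{b-a})$. We can thus view $\Xc(C)$ as a g-convex set of block diagonal matrices
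\[
 \diag(Z_1,\dots,Z_n,e^{a_1},\dots,e^{a_n},e^t)\in\pd_d,\qquad d=3n+1 .
\]
The base point is $I$. For rational $\varepsilon$, the objective of~\eqref{eq:lo} is $\tr(S\log Z)$ with $S$ rational.

\begin{theorem}[Inapproximability]\label{thm:inapprox}
Fix a positive integer $c$. For sets $\Xc(C)\subset\pd_d$ given by a rational polytope $C$, it is NP-hard to approximate the gap within a factor $2^{d^c}$, even if the diameter is at most $2^{-d^c}$.
\end{theorem}
\begin{proof}
Take an \textsc{Exact Cover} instance with $n$ triples. Put $\rho=4^{d^c}$, $r=1/(2d\rho)$ and $\varepsilon=r^2/(3240\rho^2)$. Let $C$ consist of all $(a,t)\in T_r$ such that, for each element, the $a_i$ of the triples containing it sum to $t$. These data have polynomial size, and the diameter is at most $2r\sqrt d$.

If an exact cover has indicator vector $\sigma$, then $(r\sigma,r)\in C$ and the gap is $\varepsilon r$. Suppose there is none, and let $(a,t)\in C$ with $t>0$. Then $\min\{a_i,t-a_i\}\ge t/3$ for some $i$, since otherwise rounding $a/t$ would give an exact cover. By Lemma~\ref{lem:defect} and~\eqref{eq:gap}, the gap is at most
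\[
 \max_{t\ge0}\,(\varepsilon t-t^3/810)\le\varepsilon\sqrt{810\varepsilon}=\varepsilon r/(2\rho).\qedhere
\]
\end{proof}

\section{Specializing to intervals of HPD matrices}
Intervals have far more structure than the sets~\eqref{eq:lift}. For example, a Euclidean linear function can be minimized over them with two eigendecompositions. We study the Riemannian oracle at the feasible point $X=L=I$, where it reads
\begin{equation}\label{eq:logtrace}
 \min_{I\preceq Z\preceq U}\ \tr(S\log Z).
\end{equation}

\subsection{The proposed closed form}\label{sec:counter}
For diagonal $S$ and a factorization $U-I=P^*P$, the formula in~\cite[Theorem 4.1]{WS} returns $Z=I+P^*\Pi P$, where $\Pi$ projects onto the negative eigenspace of $S$. Take
\[
 S=\begin{pmatrix}-1&0\\0&5\end{pmatrix},\qquad U=\begin{pmatrix}2&1\\1&3\end{pmatrix}.
\]
The Cholesky factor $P=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$ gives the value $2\log3$. The square root $P=\frac1{\sqrt5}\bigl(\begin{smallmatrix}2&1\\1&3\end{smallmatrix}\bigr)$ gives $\frac15\log2$. Both are worse than the value $0$ at $Z=I$, so the formula returns ascent directions. Its proof writes $Z=I+P^*RP$ and assumes that $R$ can be taken diagonal, which is not justified. The convergence theorems of~\cite{WS} that assume an oracle do not depend on this formula.

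\subsection{The oracle is NP-hard}
The next theorem shows that the failure is inherent.

\begin{theorem}[Hardness on intervals]\label{thm:hard}
There are absolute constants $C,c>0$ such that it is NP-hard to compute the value of~\eqref{eq:logtrace} within additive error $cd^{-13}$. This holds for real symmetric $d\times d$ matrices with $\|S\|\le1$ and $I\prec U\preceq CI$ whose entries are rationals with $O(\log d)$ bits.
\end{theorem}

We will arrange that each eigenvector of $Z$ contributes at most $1$ to $-\tr(S\log Z)$, and comes close to $1$ only if it lies near one of a fixed number of subspaces. Since eigenvectors are orthogonal, the oracle must then select an orthonormal basis from a union of subspaces. The first lemma says that this selection is hard.

\begin{lemma}[Selecting a basis]\label{lem:basis}
Let $q=29$. There is an absolute constant $\eta_0>0$ with the following property. To an \textsc{Exact Cover} instance with $m$ triples one can associate subspaces $V_1,\dots,V_q\subseteq\C^n$, with $m\le n\le4m$ and $\sum_k\dim V_k=5m$, such that:
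\begin{enumerate}
\item[(i)] if there is an exact cover, then $\bigcup_kV_k$ contains a real orthonormal basis of $\C^n$;
\item[(ii)] if $v_1,\dots,v_n\in\bigcup_kV_k$ and their Gram matrix is entrywise within $\eta_0n^{-3}$ of $I$, then there is an exact cover.
\end{enumerate}
The subspaces have real orthonormal bases that are computable to any inverse polynomial accuracy in polynomial time.
\end{lemma}

The second ingredient concerns the function $\psi(\nu):=1/\log(1+1/\nu)$ on $(0,\infty)$. With $h=\log(1+1/\nu)$, a direct calculation shows that its tangent line at $\nu$ has slope and intercept
\begin{equation}\label{eq:tangent}
 \alpha=\psi'(\nu)=\Bigl(\frac{\sinh(h/2)}{h/2}\Bigr)^2,\qquad
 \beta=\psi(\nu)-\alpha\nu=\frac{h-1+e^{-h}}{h^2}=\int_0^1(1-t)e^{-th}\,dt .
\end{equation}
The map $h\mapsto\alpha$ increases from $1$ to $\infty$, so we may regard $\beta$ as a positive function of $\alpha\in(1,\infty)$. Differentiating $\psi=\alpha\nu+\beta$ gives $\beta'(\alpha)=-\nu$. As $\alpha\to\infty$, both $\beta$ and $\psi(\nu)=1/h$ are asymptotic to $1/\log\alpha$.

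\begin{lemma}[Integral representation]\label{lem:pick}
There is a positive measure $\varsigma$ on $(-\infty,1]$ with infinite support such that $\beta(\alpha)=\int(\alpha-t)^{-1}d\varsigma(t)$ for all $\alpha>1$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app}. We use the second to build two small matrices from the divided differences of $\beta$, in the manner of the classical Loewner and Kraus matrices~\cite[Chapter V]{Bhatia}. Let $\mathbf 1$ be the all-ones vector.

\begin{lemma}\label{lem:gadget}
There are distinct integers $\alpha_1,\dots,\alpha_q>1$ and real symmetric matrices $(\nu_{jk})\succ0$ and $(s_{jk})$ of size $q$ such that:
\begin{enumerate}
\item[(a)] $s_{kk}=\psi(\nu_{kk})$ for all $k$;
\item[(b)] for all $\alpha>1$,
\[
 \alpha\nu_{jk}+\beta(\alpha)-s_{jk}=(\alpha-\alpha_j)(\alpha-\alpha_k)\,\kappa_{jk}(\alpha),
\]
where the matrix $(\kappa_{jk}(\alpha))$ is positive definite and continuous in $\alpha$;
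\item[(c)] $(s_{jk})\preceq C_0\mathbf 1\mathbf 1^T-c_0I$ for some $C_0,c_0>0$.
\end{enumerate}
The entries can be computed to any number of bits in polynomial time.
\end{lemma}
\begin{proof}
Let $\alpha_k=T^k$, where $T$ is a large integer. Define
\[
 \nu_{jk}=\int\frac{d\varsigma(t)}{(\alpha_j-t)(\alpha_k-t)},\qquad
 \kappa_{jk}(\alpha)=\int\frac{d\varsigma(t)}{(\alpha-t)(\alpha_j-t)(\alpha_k-t)},\qquad
 s_{jk}=\beta(\alpha_j)+\alpha_j\nu_{jk}.
\]
The first two are Gram matrices of the functions $1/(\alpha_k-t)$. They are positive definite because $\varsigma$ has infinite support. Since $\nu_{kk}=-\beta'(\alpha_k)$, property (a) follows from~\eqref{eq:tangent}. For $j\ne k$,
\begin{equation}\label{eq:divided}
 \nu_{jk}=\frac{\beta(\alpha_j)-\beta(\alpha_k)}{\alpha_k-\alpha_j},\qquad
 s_{jk}=\frac{\alpha_k\beta(\alpha_j)-\alpha_j\beta(\alpha_k)}{\alpha_k-\alpha_j}.
\end{equation}
So $(s_{jk})$ is symmetric, and all entries can be computed by solving~\eqref{eq:tangent} for $h$ by bisection. The left side of (b) equals
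\[
 (\alpha-\alpha_j)\nu_{jk}+\beta(\alpha)-\beta(\alpha_j)
 =\int\frac{\alpha-\alpha_j}{\alpha_j-t}\Bigl(\frac1{\alpha_k-t}-\frac1{\alpha-t}\Bigr)d\varsigma(t),
\]
which is the right side.

By (a), \eqref{eq:divided} and the asymptotics of $\beta$ and $\psi$, we have $s_{jk}\log T\to1/\min\{j,k\}$ as $T\to\infty$. For nonzero $y\in\R^q$ with $\sum_ky_k=0$,
\[
 \sum_{j,k}\frac{y_jy_k}{\min\{j,k\}}=-\sum_{l=2}^q\frac1{l(l-1)}\Bigl(\sum_{k\ge l}y_k\Bigr)^2<0 .
\]
We can therefore fix $T$ so that $(s_{jk})$ is negative definite on $\mathbf 1^\perp$. This implies (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
All implied constants below are absolute. Take the subspaces of Lemma~\ref{lem:basis}, and identify their external orthogonal sum with $\C^d$, where $d=5m$. For $x=(x_1,\dots,x_q)$ with $x_k\in V_k$, define the Hermitian forms
\[
 G(x)=\Bigl\|\sum_kx_k\Bigr\|^2,\qquad N(x)=\sum_{j,k}\nu_{jk}\ip{x_j}{x_k},\qquad F(x)=\sum_{j,k}s_{jk}\ip{x_j}{x_k}.
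\]
The sums and inner products on the right are taken in $\C^n$. We use the same letters for the real symmetric matrices of these forms. The Gram matrix of $x_1,\dots,x_q$ is positive semidefinite, so inequalities between the coefficient matrices pass to the forms:
\begin{equation}\label{eq:forms}
 G(x)\le q\|x\|^2,\quad N(x)=\Theta(\|x\|^2),\quad |F(x)|=O(\|x\|^2),\quad F(x)\le C_0G(x)-c_0\|x\|^2 .
\end{equation}
Let $\delta=c_1n^{-7}$ for a small rational constant $c_1>0$, and set
\[
 K=(G+\delta I)^{1/2},\qquad U=I+KN^{-1}K,\qquad S=-K^{-1}FK^{-1}.
\]
The eigenvalues of $U-I$ lie between $\Omega(\delta)$ and $O(1)$, and $\|S\|=O(1/\delta)$. Let $\Gc$ be the maximum of $-\tr(S\log Z)$ over $[I,U]$.

\smallskip
\emph{Step 1: an exact cover gives $\Gc\ge n-n\delta$.} Let $v_i\in V_{k(i)}$, $i=1,\dots,n$, be an orthonormal basis. Let $x^i\in\C^d$ have $v_i$ in position $k(i)$ and zero elsewhere, and write $\nu_i=\nu_{k(i)k(i)}$. The vectors $x^i$ are mutually orthogonal for each of the forms $I$, $G$ and $N$. Moreover $\|x^i\|^2=G(x^i)=1$, $N(x^i)=\nu_i$ and $F(x^i)=\psi(\nu_i)$. Bessel's inequality gives $\sum_ix^i(x^i)^*/\nu_i\preceq N^{-1}$. Hence
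\[
 Z=I+\sum\nolimits_i(Kx^i)(Kx^i)^*/\nu_i
\]
is feasible. The vectors $Kx^i/\sqrt{1+\delta}$ are orthonormal, so
\[
 -\tr(S\log Z)=\sum_i\log\Bigl(1+\frac{1+\delta}{\nu_i}\Bigr)\frac{\psi(\nu_i)}{1+\delta}\ge\frac n{1+\delta}\ge n-n\delta .
\]

\emph{Step 2: if $\Gc\ge n-2n\delta$, there is an exact cover.} Write an optimal $Z$ as $I+\sum_iy_iu_iu_i^*$, with $y_i\ge0$ and orthonormal $u_i$. Put $x^i=K^{-1}u_i$. Feasibility gives $y_ix^i(x^i)^*\preceq N^{-1}$, that is, $y_iN(x^i)\le1$. With $J=\{i\mid F(x^i)>0\}$, we obtain
\begin{equation}\label{eq:sum}
 n-2n\delta\le\sum_i\log(1+y_i)F(x^i)\le\sum_{i\in J}\frac{F(x^i)}{\psi(N(x^i))}.
\end{equation}

Fix $i\in J$ and write $x=x^i$. We have $G(x)+\delta\|x\|^2=1$ and $F(x)>0$, so~\eqref{eq:forms} gives $1/(q+1)\le\|x\|^2\le C_0/c_0$. Thus $N(x)$ lies in a fixed compact subset of $(0,\infty)$, and $\alpha:=\psi'(N(x))$ lies in a fixed compact subset of $(1,\infty)$. Using~\eqref{eq:tangent}, then $G(x)\le1$, and then Lemma~\ref{lem:gadget}(b), we find
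\begin{align*}
 \psi(N(x))-F(x)&\ge\alpha N(x)+\beta(\alpha)G(x)-F(x)\\
 &=\sum_{j,k}\kappa_{jk}(\alpha)\ip{(\alpha-\alpha_j)x_j}{(\alpha-\alpha_k)x_k}\ \ge\ c_2\sum_k(\alpha-\alpha_k)^2\|x_k\|^2
\end{align*}
for a constant $c_2>0$. Let $\alpha_{k(i)}$ be the node nearest to $\alpha$. Every other node is at distance at least $1/2$ from $\alpha$. So for a constant $c_3>0$,
\begin{equation}\label{eq:one}
 \frac{F(x^i)}{\psi(N(x^i))}\le1-c_3\sum_{k\ne k(i)}\|x^i_k\|^2 .
\end{equation}

For $i\in J$, let $w_i=\sum_kx_k^i\in\C^n$. Then $\ip{w_i}{w_l}=\ip{u_i}{u_l}-\delta\ip{x^i}{x^l}$, so their Gram matrix is entrywise within $O(\delta)$ of $I$. For small $c_1$, any $n+1$ of these vectors would be linearly independent. Hence $|J|\le n$. Now~\eqref{eq:sum} and~\eqref{eq:one} force $|J|=n$ and $\sum_{k\ne k(i)}\|x_k^i\|^2=O(n\delta)$ for all $i\in J$. The $n$ vectors $v_i=x^i_{k(i)}\in V_{k(i)}$ therefore have a Gram matrix that is entrywise within $O(\sqrt{n\delta})=O(\sqrt{c_1}\,n^{-3})$ of $I$. For small $c_1$, Lemma~\ref{lem:basis}(ii) gives an exact cover.

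\smallskip
\emph{Step 3: rounding.} The matrices $K$ and $N$ have polynomially bounded norms and inverses. So for any inverse polynomial $\xi$, we can compute in polynomial time symmetric $\tilde S,\tilde U$ that are within $\xi$ of $S,U$ in norm and have entries of $O(\log d)$ bits. Then $\tilde U-I$ lies between $(1\pm O(\xi/\delta))(U-I)$. Scaling $Z-I$ by a factor $1-O(\xi/\delta)$ maps either feasible set into the other, and changes $\log Z$ by $O(\xi/\delta)$ in norm. The optimal value thus changes by $O(d\xi/\delta^2)$, which is below $n\delta/4$ for a suitable $\xi$. The two cases remain separated by $n\delta/2$. Finally, we divide $\tilde S$ by an integer of order $1/\delta$ to bring its norm below $1$. The separation becomes $\Omega(n\delta^2)=\Omega(d^{-13})$.
\end{proof}

\section{Relaxing the linear oracle on intervals}
We now construct a method for intervals that does not solve~\eqref{eq:lo}. Let $0\prec L\preceq U$ with $L\ne U$, and put
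\[
 D:=\dist(L,U),\qquad\Delta:=\log\lambda_{\max}(L^{-1}U)\le D .
\]

\subsection{Solving the relaxed oracle}
For $X\in[L,U]$, define
\begin{equation}\label{eq:AB}
 A=\log(X^{-1/2}LX^{-1/2})\preceq0,\qquad B=\log(X^{-1/2}UX^{-1/2})\succeq0 .
\end{equation}
The logarithm is operator monotone, so $[A,B]$ contains the logarithms of all feasible points. The exponential is not, so $[A,B]$ may contain more. The key observation is that a bounded contraction restores feasibility exactly, however thin the interval is.

\begin{theorem}[Relaxed oracle]\label{thm:relax}
Let $X\in[L,U]$, and let $A,B$ be as in~\eqref{eq:AB}.
\begin{enumerate}
\item[(i)] If $Z\in[L,U]$, then $\log(X^{-1/2}ZX^{-1/2})\in[A,B]$.
\item[(ii)] If $Y\in[A,B]$, then $\|Y\|_F\le D$, and $X^{1/2}e^{sY}X^{1/2}\in[L,U]$ for all $0\le s\le1/(1+\Delta)$.
\item[(iii)] Let $S$ be Hermitian and $W=(B-A)^{1/2}$, and let $\Pi$ project onto the negative eigenspace of $WSW$. Then $Y=A+W\Pi W$ minimizes $\tr(SY)$ over $[A,B]$.
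\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is operator monotonicity of the logarithm.

For (ii), $U\preceq e^\Delta L$ gives $B-A\preceq\Delta I$. Let $P=B-Y$. Then $B$ and $P$ lie in $[0,\Delta I]$, and $\|Y\|\le\Delta$. For $0<s\le1/(1+\Delta)$,
\[
 Y^2=\frac{B^2}s+\frac{P^2}{1-s}-\frac{\bigl((1-s)B+sP\bigr)^2}{s(1-s)}\preceq\frac\Delta sB+\frac\Delta{1-s}P .
\]
Since $\|sY\|\le1$ and $e^y\le1+y+y^2$ on $[-1,1]$, it follows that
\[
 e^{sY}\preceq I+s(B-P)+s^2Y^2\preceq I+s(1+\Delta)B-s\Bigl(1-\frac{s\Delta}{1-s}\Bigr)P\preceq I+B\preceq e^B .
\]
The same argument for $-Y\in[-B,-A]$ gives $e^{-sY}\preceq e^{-A}$, that is, $e^{sY}\succeq e^A$. Congruence by $X^{1/2}$ proves feasibility.

To bound the norm, order all eigenvalues decreasingly. Both $0$ and $\lambda_i(Y)$ lie between $\lambda_i(A)$ and $\lambda_i(B)$, so $|\lambda_i(Y)|\le\lambda_i(B)-\lambda_i(A)$. The Hoffman--Wielandt inequality gives $\|Y\|_F\le\|B-A\|_F$. This is at most $D$ because $\Exp_X^{-1}$ is $1$-Lipschitz.

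Part (iii) is the Euclidean oracle of~\cite[Appendix B]{WS}. We have $[A,B]=\{A+WRW\mid0\preceq R\preceq I\}$, and $R=\Pi$ minimizes $\tr(WSWR)$ over $[0,I]$.
\end{proof}

\begin{rmk}
With $Y$ from (iii), the point $X^{1/2}e^{Y/(1+\Delta)}X^{1/2}$ is a $(1+\Delta)$-approximate solution of~\eqref{eq:lo}. So Theorem~\ref{thm:inapprox} does not extend to intervals.
\end{rmk}

This leads to Algorithm~\ref{alg:relax}. Each iteration uses one gradient and a constant number of eigendecompositions and matrix products.

\begin{algorithm}[ht]
\caption{Relaxed \rfw{} on the interval $[L,U]$}\label{alg:relax}
\begin{algorithmic}[1]
\State Choose $X_0\in[L,U]$ and step sizes $s_k\le1/(1+\Delta)$
\For{$k=0,1,\dots$}
 \State $S_k\gets X_k^{-1/2}\grad\phi(X_k)X_k^{-1/2}$; form $A,B$ from~\eqref{eq:AB} at $X=X_k$
 \State $W\gets(B-A)^{1/2}$; $\ \Pi\gets$ projector onto the negative eigenspace of $WS_kW$
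 \State $Y_k\gets A+W\Pi W$
 \State $X_{k+1}\gets X_k^{1/2}\exp(s_kY_k)X_k^{1/2}$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Convergence analysis}
\begin{theorem}[Rate]\label{thm:rate}
Let $\phi$ be $\Lambda$-smooth on $[L,U]$, and write $a_k=\phi(X_k)-\phi^*$. All iterates of Algorithm~\ref{alg:relax} are feasible.
\begin{enumerate}
\item[(i)] If $\phi$ is g-convex and $s_k=2/(k+2+2\Delta)$, then
\[
 a_k\le\frac{2\Lambda D^2}{k+1}+\Bigl(\frac{1+2\Delta}{k+1+2\Delta}\Bigr)^2a_0 .
\]
\item[(ii)] For arbitrary $\phi$, if $K\ge(1+\Delta)^2$ and $s_k=1/\sqrt K$, then
\[
 \min_{0\le k<K}\Gc(X_k,\grad\phi(X_k))\le\frac{a_0+\Lambda D^2/2}{\sqrt K}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Gc_k=\Gc(X_k,\grad\phi(X_k))$. By Theorem~\ref{thm:relax}, the iterates are feasible, $\|Y_k\|_F\le D$, and $-\tr(S_kY_k)\ge\Gc_k$. Smoothness gives
\begin{equation}\label{eq:descent}
 a_{k+1}\le a_k-s_k\Gc_k+\tfrac12s_k^2\Lambda D^2 .
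\end{equation}
Summing over $k<K$ proves (ii). For (i), use $\Gc_k\ge a_k$ and put $w_k=(k+2\Delta)(k+1+2\Delta)$. Then $w_{k+1}(1-s_k)=w_k$ and $w_{k+1}s_k^2\le4$, so~\eqref{eq:descent} yields $w_{k+1}a_{k+1}\le w_ka_k+2\Lambda D^2$. Hence $a_k\le(w_0a_0+2k\Lambda D^2)/w_k$, which implies the claim.
\end{proof}

With an exact oracle, \rfw{} has the bound $2\Lambda D^2/(k+2)$~\cite[Lemma 3.1 and Theorem 3.4]{WS}. The relaxation thus costs only $O(1/k^2)$. In the g-convex case, $-\tr(S_kY_k)$ is also a computable upper bound on $a_k$, whereas the gap itself is NP-hard to evaluate.

\subsection{Application to means and projections}
Let $\phi(X)=\frac12\sum_iw_i\dist(X,A_i)^2$ for probability weights $w_i$, and let $R$ bound the distance from any point of $[L,U]$ to any $A_i$. By Hessian comparison, $\phi$ is $1$-strongly g-convex and $(1+R)$-smooth on the interval. So Theorem~\ref{thm:rate} applies, and $\dist(X_k,X^*)^2\le2a_k$ for the constrained minimizer $X^*$. If $L$ and $U$ are the harmonic and arithmetic means of the $A_i$, as in~\cite{WS}, then $X^*$ is their Karcher mean.

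With a single matrix $A_1$, the minimizer is the projection of $A_1$ onto the interval. Take $S,U$ from Theorem~\ref{thm:hard} and $A_1=e^{-S}$, so that $\grad\phi(I)=S$. Here $\Delta=O(1)$ and $D,R=O(\sqrt d)$. Algorithm~\ref{alg:relax} reaches accuracy $\varepsilon\le1$ in $O(d^{3/2}/\varepsilon)$ iterations, while the first step of \rfw{} from $I$ is the NP-hard problem~\eqref{eq:logtrace}.

\section{A convex oracle for general sets}\label{sec:busemann}
For general sets, Theorem~\ref{thm:dichotomy} rules out approximating~\eqref{eq:lo} by projections. We change the objective of the oracle instead. Let $\Mc$ have curvature in $[-\kappa,0]$. For $0\ne g\in T_x\Mc$, put $c(t)=\Exp_x(-tg/\|g\|)$ and define the scaled Busemann function
\[
 b_{x,g}(z):=\|g\|\lim_{t\to\infty}\bigl(\dist(z,c(t))-t\bigr).
\]
This function is g-convex, and in Euclidean space it equals $\ip g{z-x}$. The limit is uniform on compact sets. So one projection of a distant point $c(t)$ minimizes $b_{x,g}$ over $\Xc$ to any accuracy, which restores the Euclidean relation between the two oracles.

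The Hessian of $\dist(\cdot,c(t))$ at distance $\ell$ from $c(t)$ lies between $0$ and $\sqrt\kappa+1/\ell$. Expanding around $x$ and letting $t\to\infty$ gives
\begin{equation}\label{eq:bus}
 \ip g{\Exp_x^{-1}(z)}\le b_{x,g}(z)\le\ip g{\Exp_x^{-1}(z)}+\tfrac12\sqrt\kappa\,\|g\|\dist(x,z)^2 .
\end{equation}
Let $D$ bound the diameter of $\Xc$. Starting from $x_0\in\Xc$, and while $g_k=\grad\phi(x_k)\ne0$, we iterate
\begin{equation}\label{eq:bfw}
 z_k\in\argmin_{z\in\Xc}b_{x_k,g_k}(z),\qquad
 s_k=\min\Bigl\{1,\frac{-b_{x_k,g_k}(z_k)}{\Lambda D^2}\Bigr\},\qquad
 x_{k+1}=\Exp_{x_k}\bigl(s_k\Exp_{x_k}^{-1}(z_k)\bigr).
\end{equation}

\begin{theorem}[Rate with a convex oracle]\label{thm:busemann}
Let $\phi$ be $\Lambda$-smooth and $\mu$-strongly g-convex on $\Xc$, where $\mu\ge0$. Let $0<\varepsilon\le a_0:=\phi(x_0)-\phi^*$, and put
\[
 \Gamma=\sqrt\kappa\,\sup_\Xc\|\grad\phi\|,\qquad\mu_\varepsilon=\max\{\mu/2,\ \varepsilon/D^2\},\qquad\theta=\min\{1,\ \mu_\varepsilon/\Gamma\},
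\]
with $\theta=1$ if $\Gamma=0$. Then the iteration~\eqref{eq:bfw} satisfies $\phi(x_k)-\phi^*\le\varepsilon$ whenever
\[
 k\ge\frac4\theta\log\frac{a_0}\varepsilon+\frac{8\Lambda D^2}{\theta^2\varepsilon}.
\]
In particular, the rate is $O(1/k)$ if $\mu>0$, and $O(k^{-1/3})$ if $\mu=0$.
\end{theorem}
\begin{proof}
Write $a_k=\phi(x_k)-\phi^*$ and $p_k=-b_{x_k,g_k}(z_k)\ge0$. Smoothness and the first inequality in~\eqref{eq:bus} give
\[
 a_{k+1}\le a_k-s_kp_k+\tfrac12s_k^2\Lambda D^2\le a_k-\tfrac12\min\{p_k,\ p_k^2/(\Lambda D^2)\}.
\]
Let $x^*$ be a minimizer and suppose that $a_k>\varepsilon$. Strong convexity and the diameter bound give $\dist(x_k,x^*)^2\le a_k/\mu_\varepsilon$. Apply the second inequality in~\eqref{eq:bus} to the feasible point at fraction $\theta$ of the geodesic from $x_k$ to $x^*$. This yields
\[
 p_k\ge\theta a_k-\tfrac12\Gamma\theta^2a_k/\mu_\varepsilon\ge\theta a_k/2 .
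\]
So, while the error exceeds $\varepsilon$, each step either multiplies $a_k$ by at most $1-\theta/4$ or increases $1/a_k$ by at least $\theta^2/(8\Lambda D^2)$. The sequence $a_k$ is nonincreasing. If $a_k>\varepsilon$, there have therefore been fewer than $(4/\theta)\log(a_0/\varepsilon)$ steps of the first kind and fewer than $8\Lambda D^2/(\theta^2\varepsilon)$ of the second.
\end{proof}

This is consistent with Theorem~\ref{thm:dichotomy}: the proof compares the oracle's answer with the suboptimality $a_k$, which can be much smaller than the gap.

\section{Discussion}
The literal translation of the Frank-Wolfe oracle to manifolds loses the property that makes it attractive. It can be exponentially harder than projection on powers of any non-flat Hadamard manifold, and it is NP-hard on intervals of HPD matrices. A bound on the number of calls to~\eqref{eq:lo} therefore needs a separate argument, specific to the feasible set, before it gives a bound on running time. Projection-free optimization itself remains possible, through a closed-form relaxation on intervals and a convex oracle on general sets.

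Our results are theoretical, and we have not compared the new methods numerically. We also leave two questions open. We do not know whether the Busemann oracle permits the rate $O(1/k)$ without strong convexity. Nor do we know whether, on intervals with bounded $\Delta$, the oracle can be approximated in polynomial time within every fixed factor $\rho>1$.

\appendix
\section{Omitted proofs}\label{app}

\subsection{Selecting an orthonormal basis}
\begin{proof}[Proof of Lemma~\ref{lem:basis}]
Label the standard basis of $\C^n$ by vectors $e_u$, one for each element $u$, and $p_j$, one for each triple $T_j$, $1\le j\le m$. Then $m\le n\le4m$. Each triple meets at most six others, so we can greedily color the triples with seven colors such that triples of equal color are disjoint. Define positive numbers $o_{j,t}$ by
\[
 o_{j,1}^2=\frac14+\frac j{4m},\qquad o_{j,2}^2=o_{j,3}^2=o_{j,4}^2=\frac{1-o_{j,1}^2}3\ge\frac16 .
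\]
A Householder reflection gives a real orthonormal basis $a_{j,1},\dots,a_{j,4}$ of $\operatorname{span}\{p_j,e_u:u\in T_j\}$ with $\ip{a_{j,t}}{p_j}=o_{j,t}$. The $29$ subspaces, relabeled for this proof, are
\[
 V_0=\operatorname{span}\{p_j:1\le j\le m\},\qquad V_{c,t}=\operatorname{span}\{a_{j,t}:T_j\text{ has color }c\},
\]
where $1\le c\le7$ and $1\le t\le4$. The listed spanning sets are orthonormal, and the dimensions sum to $5m$.

For (i), take the four vectors $a_{j,t}$ for each triple in the cover, and $p_j$ for each other triple.

For (ii), assign each $v_i$ to one subspace containing it. For each subspace $V_k$, let $P_k$ be the sum of $v_iv_i^*$ over the vectors assigned to it. The Gram matrix is within $\epsilon:=\eta_0n^{-2}$ of $I$ in operator norm. Write $\approx$ for equality up to $O(\epsilon)$ in that norm. There are exactly $n$ vectors, so $\sum_kP_k$ has the same eigenvalues as the Gram matrix. The nonzero eigenvalues of each $P_k$ are those of a principal submatrix of the Gram matrix. Hence
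\[
 \sum\nolimits_kP_k\approx I,\qquad P_k^2\approx P_k,\qquad\operatorname{range}P_k\subseteq V_k .
\]

Fix a color $c$. Let $E$ and $J_t$ be the matrices whose columns are $p_j$ and $a_{j,t}$, respectively, for the triples of that color. Put
\[
 O_t=J_t^*E=\diag(o_{j,t}),\qquad W_t=J_t^*P_{c,t}J_t,\qquad R=E^*P_0E .
\]
Multiply $\sum_kP_k\approx I$ by $J_t^*$ on the left and by $E$ on the right. Subspaces of other colors are orthogonal to the columns of $E$. The subspaces $V_{c,t'}$ with $t'\ne t$ are orthogonal to the columns of $J_t$. The projection of $J_t$ onto $V_0$ is $EO_t$. What remains is $W_tO_t+O_tR\approx O_t$, that is,
\begin{equation}\label{eq:W}
 W_t\approx O_t(I-R)O_t^{-1}.
\end{equation}
Since $W_1$ and $R$ are Hermitian, \eqref{eq:W} implies $O_1^2R\approx RO_1^2$. The diagonal entries of $O_1^2$ differ by at least $1/(4m)$, so the off-diagonal entries of $R$ are $O(m\epsilon)$. With $y_j=1-R_{jj}$, we conclude that
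\[
 W_t=\diag(y_j)+O(m^2\epsilon)=\diag(y_j)+O(\eta_0)\qquad\text{for all four values of }t.
\]
As $W_t^2\approx W_t$, each $y_j$ is within $O(\eta_0)$ of $\{0,1\}$.

Do this for all colors. An element $u$ lies in at most one triple of each color, and $e_u\perp V_0$. Therefore
\[
 1+O(\epsilon)=\sum_ke_u^*P_ke_u=\sum_{j:\,u\in T_j}y_j\sum_{t=1}^4\ip{a_{j,t}}{e_u}^2+O(\eta_0)=\sum_{j:\,u\in T_j}y_j+O(\eta_0).
\]
For small $\eta_0$, rounding the $y_j$ gives an exact cover.
\end{proof}

\subsection{The integral representation}
We use Nevanlinna's theorem~\cite[Section V.4]{Bhatia} in the following form. Suppose that $f$ is holomorphic on the upper half-plane, has nonnegative imaginary part there, and continues analytically across $(1,\infty)$ with real values. Then $f'(\alpha)=c+\int(\alpha-t)^{-2}d\varsigma(t)$ for $\alpha>1$, where $c\ge0$ and $\varsigma$ is a positive measure on $(-\infty,1]$.

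\begin{proof}[Proof of Lemma~\ref{lem:pick}]
Let $\lambda_k=4\pi^2k^2$. By the product formula for $\sinh$, the first relation in~\eqref{eq:tangent} reads $\log\alpha=\Phi(h^2)$, where
\[
 \Phi(w)=2\sum_{k\ge1}\log(1+w/\lambda_k),\qquad w\in H:=\{\operatorname{Re}w>-\lambda_1\}.
\]
On the convex set $H$ we have $\operatorname{Re}\Phi'>0$, so $\Phi$ is injective. The imaginary part of every term has the sign of $\operatorname{Im}w$.

We claim that $\Phi(H)$ contains the strip $\Sigma=\{|\operatorname{Im}\zeta|<\pi\}$. The set $\Phi(H)\cap\Sigma$ is open and contains $0$, so it suffices to show that it is closed in $\Sigma$. Let $\Phi(w_j)\to\zeta\in\Sigma$. On $H$ we have $|1+w/\lambda_k|\ge1-k^{-2}$ for $k\ge2$, and hence $\operatorname{Re}\Phi(w)\ge2\log(|1+w/\lambda_1|/2)$. So the sequence $w_j$ is bounded and has a limit point $w$. We cannot have $w=-\lambda_1$, since then $\operatorname{Re}\Phi(w_j)\to-\infty$ along a subsequence. Nor can $w$ be another boundary point of $H$, since there the first term alone has imaginary part $\pm\pi$. Thus $w\in H$ and $\Phi(w)=\zeta$, which proves the claim.

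It follows that $h(\alpha)=\sqrt{\Phi^{-1}(\log\alpha)}$ continues holomorphically from $(1,\infty)$ to the upper half-plane. There it takes values $h=x+iy$ with $x,y>0$. The integral in~\eqref{eq:tangent} continues $\beta$ accordingly. Put $m(t)=(1-t)e^{-tx}$. This function is decreasing on $[0,1]$ and $m(1)=0$, so integration by parts gives
\[
 \operatorname{Im}\beta=-\int_0^1m(t)\sin(ty)\,dt=\frac1y\int_0^1m'(t)\bigl(1-\cos(ty)\bigr)\,dt<0 .
\]
Nevanlinna's theorem therefore applies to $f=-\beta$. Integrate its formula from $\alpha$ to $\infty$. Since $\beta$ tends to $0$ at infinity, we get $c=0$ and $\beta(\alpha)=\int(\alpha-t)^{-1}d\varsigma(t)$. If $\varsigma$ had finite support, then $\beta(\alpha)$ would be $O(1/\alpha)$, which contradicts $\beta(\alpha)\sim1/\log\alpha$.
\end{proof}

\end{document}
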